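\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{A Penrose inequality for closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a recent theorem of P.~Topping, the total absolute mean curvature of a closed connected surface $\Sigma\subset\R^3$ is at least that of its convex hull. We view the difference, divided by $4\pi$, as a mass $m(\Sigma)$ and prove a sharp inequality of Penrose type for it. If $\Sigma$ bounds a mean convex solid torus $T$, then
$$m(\Sigma)\geq\rho(T),$$
where $\rho(T)$ is the infimum of the radii of the balls that contain a noncontractible loop of $T$. More generally, if $\Sigma$ is any closed connected surface and $T_1,\dots,T_\ell$ are mean convex solid tori that contain $\Sigma$ and detect independent handles of it, then $m(\Sigma)\geq\rho(T_1)+\dots+\rho(T_\ell)$. Catenoidal necks show that this is optimal for all values of the radii. The proof is based on a study of the least height of a noncontractible loop as a function of the direction.
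\end{abstract}

\maketitle

\section{Introduction}

The Riemannian Penrose inequality of G.~Huisken and T.~Ilmanen \cite{HI} and of H.~Bray \cite{Bray} sharpens the positive mass theorem in the presence of a horizon. M.~Eichmair and T.~Koerber \cite{EK} have established a counterpart for surfaces in $\R^3$, which had been conjectured by G.~Huisken. They show that the exterior mass of an asymptotically flat mean convex surface with outermost free boundary minimal surface $D$ is at least $\sqrt{|D|/\pi}$, with equality only for the half-catenoid. In other words, a neck costs a definite amount of mass, and the neck of the catenoid costs least. In this paper, we prove an inequality of this kind for closed surfaces.

Let $\Sigma\subset\R^3$ be a smooth closed connected embedded surface. We write $\nu$ for its outward unit normal, $H$ for the sum of its principal curvatures, and $K$ for their product, so that $H=2$ on the unit sphere $\Sp$. For a compact set $A\subset\R^3$, let $h_A(u)=\max_{x\in A}\langle x,u\rangle$. The mean width of $\Sigma$ is
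$$w(\Sigma)=\frac1{2\pi}\int_{\Sp}h_\Sigma ,$$
and $4\pi\,w(\Sigma)$ is the total mean curvature of the boundary of the convex hull of $\Sigma$. We define the \emph{mass} of $\Sigma$ by
\begin{equation*}
m(\Sigma)=\frac1{4\pi}\int_\Sigma|H|-w(\Sigma).
\end{equation*}
It vanishes if $\Sigma$ is convex. The following result of P.~Topping plays the role of the positive mass theorem.

\begin{thm}[{\cite[Theorem 1.4]{Topping}}]\label{thm:pmt}
There holds $m(\Sigma)\geq0$.
\end{thm}

The normalization is explained by the following example. Take a large convex body with two parallel faces and drill a hole through it whose wall is a catenoid of waist radius $r$. Bending an end of the catenoid into the adjacent face requires total mean curvature close to $2\pi r$, which is the flux of that end. The mass of the resulting torus is therefore close to $r$, the exterior mass of the half-catenoid in the sense of \cite{EK}.

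A \emph{mean convex solid torus} is a compact smooth domain $T\subset\R^3$ that is diffeomorphic to the product of a circle and a disk and whose boundary satisfies $H\geq0$. It may be knotted. Its \emph{neck radius} is
$$\rho(T)=\inf\{\sigma>0:\text{some ball of radius $\sigma$ contains a loop of $T$ that is not contractible in $T$}\}.$$
Homology is taken with real coefficients throughout. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Sigma\subset\R^3$ be a closed connected embedded surface. Let $T_1,\dots,T_\ell$ be mean convex solid tori, each of which contains $\Sigma$, such that the induced map $H_1(\Sigma)\to H_1(T_1)\oplus\dots\oplus H_1(T_\ell)$ is onto. Then
$$m(\Sigma)\geq\sum_{j=1}^\ell\rho(T_j).$$
\end{thm}

\begin{coro}\label{cor:torus}
Let $T$ be a mean convex solid torus. Then
$$\int_{\partial T}H\geq4\pi\,\big(w(\partial T)+\rho(T)\big).$$
In particular, if a closed curve has nonzero linking number with the core of $T$ and distance at least $r>0$ from $T$, then $m(\partial T)\geq r$.
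\end{coro}

Thus no ball whose radius exceeds the mass can be moved through the hole of $T$.

\begin{rema}
Neither the genus of $\Sigma$ nor the sign of its mean curvature is restricted in Theorem \ref{thm:main}. The tori $T_j$ only serve as barriers. Note also that the radii add up. In the Riemannian and in the extrinsic Penrose inequality, it is their squares that do.
\end{rema}

\begin{rema}
Theorem \ref{thm:main} is optimal for every $\ell$ and for all prescribed values of $\rho(T_1),\dots,\rho(T_\ell)$; see Proposition \ref{prop:sharp}.
\end{rema}

For holes that one can see through, no barrier is needed.

\begin{thm}\label{thm:straight}
Let $\Sigma\subset\R^3$ be a closed connected embedded surface. Let $G_1,\dots,G_\ell\subset\R^2$ be compact connected sets such that the cylinders $G_j\times\R$ do not meet $\Sigma$ and such that the map $H_1(\Sigma)\to\R^\ell$ given by the winding numbers around these cylinders is onto. Let $P_j$ be the perimeter of the convex hull of $G_j$. Then
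$$m(\Sigma)\geq\frac1{2\pi}\sum_{j=1}^\ell P_j\geq\sum_{j=1}^\ell\sqrt{\frac{|G_j|}{\pi}}.$$
\end{thm}

\begin{rema}
These results fall short of a complete analog of \cite{EK}. Such an analog would bound $m(\Sigma)$ below by $\sqrt{|D|/\pi}$ for every closed surface $\Sigma$, where $D$ is a surface of least area that spans a hole of $\Sigma$. We do not prove this, and we do not know whether the barriers in Theorem \ref{thm:main} can be dispensed with. Our results do not imply the theorem of \cite{EK}. There, the region that contains the neck is mean convex. Here, it is the complementary region.
\end{rema}

\subsection*{Outline of related results}
Before \cite{EK}, A.~Volkmann \cite{Volkmann} had proven the extrinsic Penrose inequality for a class of graphs, and T.~Koerber \cite{Koerber} had obtained it for connected $D$ up to a factor of $\sqrt2$. Theorem \ref{thm:straight} may be compared with the graphical case. Theorem \ref{thm:main} measures a neck by the size of a ball that encloses it, in the spirit of the hoop conjecture of K.~Thorne \cite{Thorne}. The last assertion of Corollary \ref{cor:torus} is reminiscent of the Gehring link problem; see \cite{BS}.

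Shortly after \cite{Topping}, the Minkowski inequality $(\int_\Sigma|H|)^2\geq16\pi|\Sigma|$ was proven for all closed embedded surfaces by J.~Li and X.~Li \cite{LiLi}, by M.~Fogagnolo and L.~Mazzieri \cite{FM}, and by Luo and Wei \cite{LW}. In \cite{Topping} and \cite{FM}, the holes of $\Sigma$ are filled in by passing to the mean convex hull.

The work closest to ours in method is \cite{LiLi}; see also \cite{LiLi2}. J.~Li and X.~Li integrate the number of components of the superlevel sets of a height function and show that the resulting function of the direction is a supersolution for the operator
$$L=\Delta_{\Sp}+2,$$
with right-hand side the Gauss image of the positive part of the mean curvature \cite[Theorem 7.9]{LiLi}. We take this idea from them, and inequality \eqref{eq:b} below is a variant of their theorem. The saddle points that close a loop do not enter their function. It is these saddle points that we use to see the necks.

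\subsection*{Outline of our approach}
The proof in \cite{EK} follows minimal capillary surfaces through a mean convex region. Such a region is not available here. Instead, given a mean convex solid torus $T$ and $u\in\Sp$, we consider
$$k_T(u)=\inf\{h_\gamma(u):\gamma\subset T\text{ is a noncontractible loop}\}.$$
This function is in general not the support function of a convex body. In the model case where $T$ is replaced by the exterior of the catenoid of waist radius $r$, it is $r\,(1-u_3\operatorname{artanh}u_3)$. We prove three facts.
\begin{itemize}
\item[$\circ$] Under the assumptions of Theorem \ref{thm:main}, we have $2\pi\,m(\Sigma)\geq\sum_j\int_{\Sp}k_{T_j}$; see Proposition \ref{prop:mass}.
\item[$\circ$] There holds $Lk_T\geq0$; see Lemma \ref{lem:sub}. Using Green's function of $L$, we deduce that $k_T$ lies below the support function of a ball of radius $\frac1{2\pi}\int_{\Sp}k_T$.
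\item[$\circ$] If $k_T$ lies below the support function of a ball, then $\rho(T)$ is at most the radius of this ball; see Lemma \ref{lem:helly}. This is a statement of Helly type. It produces one loop in a ball from many different loops in half-spaces.
\end{itemize}
The first two facts are differential inequalities for functions that are only piecewise smooth. We show that the singular parts have the right sign by means of the Mayer--Vietoris sequence. No classification of the singularities of the Gauss map is needed.

\section{Integrals over sublevel sets}\label{sec:sublevel}

In this section, $X\subset\R^3$ is tame in the sense of Appendix \ref{app:tame}. Thus $X$ is either a closed surface $N$ or a compact domain with boundary $N$, and $N$ is connected, real analytic, and semialgebraic. Our goal is the differential inequality of Proposition \ref{prop:general}.

Given $u\in\R^3$ and $t\in\R$, let
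$$f_u(x)=\langle x,u\rangle\qquad\text{and}\qquad X(u,t)=\{x\in X:f_u(x)\leq t\}.$$
Critical points and regular values of $f_u$ always refer to the restriction of $f_u$ to $N$. Recall from Lemma \ref{lem:Z} the exceptional sets $Z_0\subset Z\subset\R^3$.

\begin{lem}\label{lem:regular}
Let $u\neq0$ and let $I$ be a compact set of regular values of $f_u$. There is $\eta>0$ such that, for all $t\in I$ and all $u'$ close to $u$, the set $X(u,t-\eta)$ is a deformation retract of $X(u',t)$.
\end{lem}

\begin{proof}
Choose $\eta$ such that no critical value lies within distance $2\eta$ of $I$. By a partition of unity, there is a vector field $\xi$ on $X$, tangent to $N$, with $df_u(\xi)\leq-1$ wherever $\operatorname{dist}(f_u,I)\leq2\eta$. On this set, $df_{u'}(\xi)<0$ for $u'$ close to $u$. The flow of $\xi$ gives the retraction.
\end{proof}

Let $\beta$ be a real-valued function on the compact semialgebraic subsets of $X$ with $\beta(\emptyset)=0$. We call $\beta$ \emph{admissible} if the following hold.
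\begin{itemize}
\item[(a)] $\beta$ is bounded on the family of all sets $X(u,t)$.
\item[(b)] $\beta(A)=\beta(B)$ whenever $A$ is a deformation retract of $B$.
\item[(c)] If $A\cup B$ is a deformation retract of $X(u,t)$ for some $u\neq0$ and some regular value $t$ of $f_u$, then
$$\beta(A)+\beta(B)\leq\beta(A\cap B)+\beta(A\cup B).$$
\end{itemize}
Fix an admissible $\beta$. For $u\neq0$, let
\begin{equation}\label{eq:F}
F_\beta(u)=\int_{-\infty}^R\beta(X(u,t))\,dt-R\,\beta(X),
\end{equation}
where $R\geq h_X(u)$ is arbitrary. The function $F=F_\beta$ is positively homogeneous of degree one. It is continuous by Lemma \ref{lem:regular}, (a), (b), and dominated convergence.

Let $u\notin Z$. We denote the critical points of $f_u$ by $x_i(u)$ and the critical values by $c_i(u)$. Let $\epsilon_i$ be the jump of $t\mapsto\beta(X(u,t))$ at $c_i(u)$. By Lemma \ref{lem:regular}, $\epsilon_i$ is locally constant in $u$, and
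\begin{equation}\label{eq:Fsum}
F=-\sum_i\epsilon_i\,c_i\qquad\text{on }\R^3\setminus Z.
\end{equation}
Let $Q_i$ be the Hessian of $f_u|_N$ at $x_i$. If $|u|=1$, then
\begin{equation}\label{eq:Q}
\tr Q_i=-H(x_i)\,\langle\nu(x_i),u\rangle\qquad\text{and}\qquad\det Q_i=K(x_i).
\end{equation}
We have $Dc_i=x_i$. Differentiating the equation $\nabla^Nf_u(x_i(u))=0$ gives $D_vx_i=-Q_i^{-1}v^\top$, where $v^\top$ is the tangential part of $v$. Hence $\Delta c_i=-\tr Q_i^{-1}$, where $\Delta$ is the Euclidean Laplacian, and
\begin{equation}\label{eq:ac}
\Delta F(u)=\sum_i\epsilon_i\,\frac{\tr Q_i}{K(x_i)}\qquad\text{for }u\in\Sp\setminus Z.
\end{equation}

The next lemma shows that $F$ has no convex kinks.

\begin{lem}\label{lem:kink}
Let $u\notin Z_0$ and $v\in\R^3$. Then
$$\limsup_{s\searrow0}\frac{F(u+sv)+F(u-sv)-2F(u)}{s}\leq0.$$
\end{lem}

\begin{proof}
We may assume that $|u|=|v|=1$. Write $f=f_u$ and let $y_1,\dots,y_J$ be its critical points. Choose $\delta>0$ such that distinct critical values of $f$ differ by more than $6\delta$. Fix $\varepsilon>0$ and let $U$ be the union of the open balls of radius $\varepsilon$ centered at the points $y_j$.

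Let $c$ be a critical value and $\beta_\pm=\beta(X(u,c\pm3\delta))$. We claim that, for all sufficiently small $s>0$,
\begin{equation}\label{eq:claim}
\beta(X(u+sv,c+t))+\beta(X(u-sv,c-t))\leq\beta_-+\beta_+
\end{equation}
for every $t\in[-\delta,\delta]$ such that $|t-s\,f_v(y_j)|\geq2\varepsilon s$ for all $j$.

To see this, let $\psi=|s\,f_v-t|$. Then $\psi$ is $s$-Lipschitz, $\psi\geq\varepsilon s$ on $U$, and $\psi\leq2\delta$ on $X$ if $s$ is small. The intersection and the union of the two sets on the left-hand side of \eqref{eq:claim} are
$$A_-=\{x\in X:f+\psi\leq c\}\qquad\text{and}\qquad A_+=\{x\in X:f-\psi\leq c\}.$$
Consider the compact set
$$Y=\{x\in X:|f-c|\leq3\delta\}\setminus\{x\in U:|f-c|<\varepsilon s\}.$$
On $N\setminus U$, the function $|\nabla^Nf|$ has a positive lower bound independent of $s$. On $N\cap U\cap Y$, inequality \eqref{eq:loj} gives $|\nabla^Nf|\geq a\,(\varepsilon s)^\vartheta$ with $\vartheta<1$. Hence $|\nabla^Nf|>2s$ on $N\cap Y$ if $s$ is small. We also have $|Df|=1>2s$. By a partition of unity, there is a smooth vector field $\xi$ on $X$, tangent to $N$, with $|\xi|\leq1$ and $df(\xi)<-2s$ on $Y$. Near $Y$, each of the functions $f$, $f+\psi$, and $f-\psi$ decreases at rate at least $s$ along the flow of $\xi$.

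The set $A_-\cap\{f\geq c-3\delta\}$ is contained in $Y$. A flow line starting in this set therefore remains in $A_-$ until it reaches $\{f=c-3\delta\}$. Likewise, the set $\{x\in X:f\leq c+3\delta\text{ and }f-\psi\geq c\}$ is contained in $Y$, and a flow line starting there remains in it until it reaches $\{f-\psi=c\}$. In both cases, the hitting time is finite and continuous by strict monotonicity. Thus $X(u,c-3\delta)$ is a deformation retract of $A_-$, and $A_+$ is a deformation retract of $X(u,c+3\delta)$. Now \eqref{eq:claim} follows from (b) and (c).

The values of $t$ excluded in \eqref{eq:claim} form a set of measure at most $4J\varepsilon s$. Moreover,
$$\int_{c-\delta}^{c+\delta}\beta(X(u,t))\,dt=\delta\,(\beta_-+\beta_+).$$
Integrating \eqref{eq:claim} and using (a), we obtain
$$\int_{c-\delta}^{c+\delta}\big[\beta(X(u+sv,t))+\beta(X(u-sv,t))-2\beta(X(u,t))\big]\,dt\leq C\varepsilon s,$$
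where $C$ is independent of $\varepsilon$ and $s$. By Lemma \ref{lem:regular}, for small $s$, the integrand vanishes at all levels $t$ that have distance at least $\delta$ from every critical value. We sum over the critical values, divide by $s$, and let first $s\searrow0$ and then $\varepsilon\searrow0$.
\end{proof}

\begin{prop}\label{prop:general}
The function \eqref{eq:ac} is integrable on $\Sp$. For every nonnegative $\phi\in C^\infty(\Sp)$,
$$\int_{\Sp}F\,L\phi\leq\int_{\Sp\setminus Z}\phi\,\sum_i\epsilon_i\,\frac{\tr Q_i}{K(x_i)}.$$
\end{prop}

\begin{proof}
The set $\R^3\setminus Z$ has finitely many components. On each of them, the ordered critical values are semialgebraic functions and the numbers $\epsilon_i$ are constant. By \eqref{eq:Fsum}, $F$ is smooth and semialgebraic on $\R^3\setminus Z$, with bounded gradient.

Fix $p\in\{1,2,3\}$. Almost every line parallel to the $p$-th coordinate axis misses $Z_0$ and meets $Z$ in a finite set. After removing finitely many points, such a line consists of open intervals on each of which $F$ is smooth and $\partial_pF$ is monotone. The number of these intervals is bounded independently of the line; see Appendix \ref{app:tame}. It follows that the integral of $|\partial_p^2F|$ over the line is uniformly bounded, so that $\partial_p^2F$ is locally integrable in $\R^3$. At the removed points, $\partial_pF$ has one-sided limits, and its jumps are nonpositive by Lemma \ref{lem:kink}. Integrating by parts along these lines and summing over $p$, we obtain
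$$\int_{\R^3}F\,\Delta\varphi\leq\int_{\R^3\setminus Z}\varphi\,\Delta F$$
for every nonnegative $\varphi\in C_c^\infty(\R^3\setminus\{0\})$. Take $\varphi(u)=\chi(|u|)\,\phi(u/|u|)$ with $\chi\geq0$. By homogeneity and \eqref{eq:ac}, the two sides equal $\int_0^\infty\tau\,\chi(\tau)\,d\tau$ times the two sides of the asserted inequality.
\end{proof}

\section{A lower bound for the mass}

In this section, we bound the mass of an arbitrary closed surface below in terms of the heights of its loops.

Let $X\subset\R^3$ be compact and let $\lambda$ be a linear map from $H_1(X)$ onto a vector space of dimension $\ell$. For $A\subset X$, let $V(A)$ be the image of $H_1(A)$ under the composition of the inclusion map with $\lambda$, and let $r(A)=\dim V(A)$. We define
\begin{equation}\label{eq:k}
k_{X,\lambda}(u)=\sum_{j=1}^\ell\inf\{t:r(X(u,t))\geq j\}=\ell R-\int_{-\infty}^Rr(X(u,t))\,dt,
\end{equation}
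where $R\geq h_X(u)$. This function is Lipschitz continuous. It changes by at most $\ell\varepsilon$ on $\Sp$ if $X$ and $\lambda$ are transported by a homeomorphism that moves no point by more than $\varepsilon$. If $X=T$ is a solid torus and $\lambda$ is the identity of $H_1(T)\cong\R$, then $k_{X,\lambda}=k_T$.

\begin{prop}\label{prop:mass}
Let $\Sigma\subset\R^3$ be a closed connected embedded surface and let $\lambda:H_1(\Sigma)\to\R^\ell$ be onto. For every $\phi\in C^\infty(\Sp)$ with $0\leq\phi\leq1$,
$$4\pi\,m(\Sigma)\geq\int_{\Sp}k_{\Sigma,\lambda}\,L\phi.$$
\end{prop}

\begin{proof}
Both sides are continuous under $C^2$-perturbations of $\Sigma$. By Lemma \ref{lem:approx}, we may assume that $\Sigma$ is tame.

Let $b_0(A)$ be the number of components of $A$. We claim that both $b_0$ and $b_0-r$ are admissible. Only (c) requires an argument. Let $A,B\subset\Sigma$ be compact and semialgebraic. Consider the exact sequence
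$$H_1(A)\oplus H_1(B)\to H_1(A\cup B)\xrightarrow{\ \partial\ }H_0(A\cap B)\to H_0(A)\oplus H_0(B)\to H_0(A\cup B)\to0.$$
It shows that
$$b_0(A\cap B)+b_0(A\cup B)=b_0(A)+b_0(B)+\rank\partial$$
and that $r(A\cup B)\leq\dim(V(A)+V(B))+\rank\partial$. Since $V(A\cap B)\subset V(A)\cap V(B)$, we obtain
$$r(A\cap B)+r(A\cup B)\leq r(A)+r(B)+\rank\partial.$$
The claim follows.

Let $b=F_{b_0}$ and $k=k_{\Sigma,\lambda}$. By \eqref{eq:F} and \eqref{eq:k}, we have $F_{b_0-r}=b+k$. Let $u\in\Sp\setminus Z$. For either of the two set functions, Lemma \ref{lem:morse} gives the following values for the jumps $\epsilon_i$.
\begin{itemize}
\item[$\circ$] At a local minimum, $K>0$ and $\epsilon_i=1$.
\item[$\circ$] At a saddle point, $K<0$ and $\epsilon_i\in\{-1,0\}$. Indeed, attaching a $1$-cell either lowers $b_0$ by one and leaves $r$ unchanged, or it leaves $b_0$ unchanged and raises $r$ by at most one.
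\item[$\circ$] At a local maximum, $\epsilon_i=0$. Indeed, attaching a $2$-cell changes neither $b_0$ nor $V$.
\end{itemize}
In both cases, the function \eqref{eq:ac} is therefore bounded above by
$$g(u)=\sum_i\frac{\max\{\tr Q_i,0\}}{|K(x_i)|}.$$
By \eqref{eq:Q} and the area formula for the two maps $\pm\nu:\Sigma\to\Sp$, we have $\int_{\Sp}g\leq\int_\Sigma|H|$. Proposition \ref{prop:general} yields
\begin{align}
\int_{\Sp}b\,L(1-\phi)&\leq\int_{\Sp}(1-\phi)\,g,\label{eq:b}\\
\int_{\Sp}(b+k)\,L\phi&\leq\int_{\Sp}\phi\,g.\notag
\end{align}
Adding these inequalities, we find that
$$2\int_{\Sp}b+\int_{\Sp}k\,L\phi\leq\int_\Sigma|H|.$$
Finally, $b_0(\Sigma(u,t))\geq1$ for $t\geq-h_\Sigma(-u)$. Hence $b(u)\geq h_\Sigma(-u)$ and $2\int_{\Sp}b\geq4\pi\,w(\Sigma)$.
\end{proof}

Note that the choice $\phi=0$ recovers Theorem \ref{thm:pmt}.

\section{Loops in mean convex solid tori}

The goal of this section is to estimate $\rho(T)$ in terms of the integral of $k_T$. In the following three lemmas, $T$ is a tame solid torus with $H>0$ on $\partial T$.

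\begin{lem}\label{lem:inj}
Let $u\neq0$ and let $t$ be a regular value of $f_u$. The map $H_1(T(u,t))\to H_1(T)$ is injective.
\end{lem}

\begin{proof}
By Lemma \ref{lem:regular}, we may assume that $u\in\Sp\setminus Z$. At a critical point where $u$ points into $T$, we have $\tr Q_i=H>0$ by \eqref{eq:Q}, so the index is at most one. By Lemma \ref{lem:morse}, $T$ is obtained from $T(u,t)$, up to homotopy, by attaching cells of dimension at most one. Hence $H_2(T,T(u,t))=0$.
\end{proof}

\begin{lem}\label{lem:sub}
There holds $Lk_T\geq0$ in the sense of distributions.
\end{lem}

\begin{proof}
Let $r(A)\in\{0,1\}$ be the rank of $H_1(A)\to H_1(T)$. We claim that $r$ is admissible. Since $r$ is monotone, (c) only needs to be checked if $r(A)=r(B)=1$. In this case, there are classes in $H_1(A)$ and in $H_1(B)$ with the same nonzero image in $H_1(T)$. By Lemma \ref{lem:inj}, they have the same image in $H_1(A\cup B)$. By the Mayer--Vietoris sequence, they come from a class in $H_1(A\cap B)$. Thus $r(A\cap B)=1$, as required.

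We have $F_r=-k_T$. Let $u\in\Sp\setminus Z$. Exactly one of the jumps $\epsilon_i$ is nonzero, and it equals one. By Lemma \ref{lem:morse}, it occurs at a critical point of index one where $u$ points into $T$. At this point, $\tr Q_i=H>0$ and $K<0$. Hence the function \eqref{eq:ac} is negative, and the assertion follows from Proposition \ref{prop:general}.
\end{proof}

\begin{lem}\label{lem:helly}
For every $a\in\R^3$,
$$\rho(T)\leq\max_{u\in\Sp}\big(k_T(u)-\langle a,u\rangle\big).$$
\end{lem}

\begin{proof}
Let $d(x)=|x-a|$. By continuity and Lemma \ref{lem:Z}, we may assume that $a\notin\partial T$ and that $d|_{\partial T}$ is a Morse function with distinct critical values. Let $\sigma>0$ be the infimum of all $\tau$ such that $H_1(T\cap\{d\leq\tau\})\to H_1(T)$ is nonzero. Clearly, $\rho(T)\leq\sigma$.

By Lemma \ref{lem:morse}, $\sigma$ is the value of $d$ at a critical point $x=a+\sigma u\in\partial T$ of index one, where $u\in\Sp$ is the inward normal of $T$. Moreover, there is a loop $\gamma\subset T\cap\{d\leq\sigma\}$ that is nonzero in $H_1(T)$ and that consists of the descending arc through $x$ and of a path in $T\cap\{d<\sigma\}$. Let $c=\langle x,u\rangle=\sigma+\langle a,u\rangle$ and note that $\gamma\subset T(u,c)$. It suffices to show that $k_T(u)\geq c$.

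Let $Q$ be the Hessian of $f_u|_{\partial T}$ at $x$. The Hessian of $d|_{\partial T}$ at $x$ is $Q+\sigma^{-1}\operatorname{Id}$. It has a negative eigenvalue, with unit eigenvector $e_-$ say, and $\gamma$ is tangent to $e_-$ at $x$. In particular, $Q(e_-,e_-)<0$. Let $e_+$ be a unit tangent vector at $x$ orthogonal to $e_-$. Since $\tr Q=H>0$, we have $Q(e_+,e_+)>0$. Near $x$, the domain $T$ consists of the points $x+y+z\,u$ with $y\perp u$ and $z\geq\frac12Q(y,y)+o(|y|^2)$. Consequently, if $D$ is a sufficiently small closed disk centered at $x$ in the plane $x+\operatorname{span}\{u,e_+\}$, then
$$D\cap T(u,c)=\{x\}.$$
It follows that $\gamma$ meets $D$ exactly once, and transversely. The linking number of $\gamma$ and $\partial D$ is therefore $\pm1$. By compactness, there is a regular value $t>c$ of $f_u$ such that $\partial D\cap T(u,t)=\emptyset$.

Suppose that $k_T(u)<c$. Then there is a real cycle $\gamma'$ in $T\cap\{f_u<c\}$ that is homologous to $\gamma$ in $T$. It does not meet $D$, so its linking number with $\partial D$ is zero. By Lemma \ref{lem:inj}, $\gamma$ and $\gamma'$ are homologous in $T(u,t)\subset\R^3\setminus\partial D$. This is a contradiction.
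\end{proof}

\begin{prop}\label{prop:radius}
Every mean convex solid torus $T$ satisfies
$$\rho(T)\leq\frac1{2\pi}\int_{\Sp}k_T.$$
\end{prop}

\begin{proof}
Both sides are continuous under homeomorphisms that converge uniformly to the identity. Since $\partial T$ is closed and connected, $H$ does not vanish identically. By the strong maximum principle, running mean curvature flow for a short time makes $H$ positive; see \cite{Huisken}. In view of Lemma \ref{lem:approx}, we may thus assume that $T$ is tame and that $H>0$. By Lemma \ref{lem:sub} and Lemma \ref{lem:green}, there is $a\in\R^3$ such that $k_T(u)-\langle a,u\rangle\leq\frac1{2\pi}\int_{\Sp}k_T$ for all $u\in\Sp$. We conclude by Lemma \ref{lem:helly}.
\end{proof}

\section{Proofs of Theorem \ref{thm:main}, Corollary \ref{cor:torus}, and Theorem \ref{thm:straight}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda:H_1(\Sigma)\to\bigoplus_jH_1(T_j)\cong\R^\ell$ be the map in the statement and let $u\in\Sp$. If $t<k_{T_j}(u)$, then the $j$-th component of $\lambda$ vanishes on $H_1(\Sigma(u,t))$, because $\Sigma(u,t)\subset T_j(u,t)$. Hence
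$$r(\Sigma(u,t))\leq\#\{j:k_{T_j}(u)\leq t\}.$$
By \eqref{eq:k}, we have $k_{\Sigma,\lambda}\geq\sum_jk_{T_j}$. Applying Proposition \ref{prop:mass} with $\phi=1$ and then Proposition \ref{prop:radius}, we obtain
$$4\pi\,m(\Sigma)\geq2\sum_{j=1}^\ell\int_{\Sp}k_{T_j}\geq4\pi\sum_{j=1}^\ell\rho(T_j).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
Since $H_1(\partial T)\to H_1(T)$ is onto, the first assertion is Theorem \ref{thm:main} with $\ell=1$ and $\Sigma=\partial T$.

Let $\Gamma$ be a curve as in the second assertion. Let $\gamma\subset T$ be a noncontractible loop in a closed ball of radius $\sigma$. Every point of the cone over $\gamma$ with vertex at the center of the ball lies within distance $\sigma$ of $\gamma$. Since $\Gamma$ links $\gamma$, it meets this cone. Hence $r\leq\sigma$, and so $r\leq\rho(T)\leq m(\partial T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:straight}]
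Let $\lambda$ be the map given by the winding numbers and let $E=\{u\in\Sp:u_3=0\}$. We identify $\R^2$ with $\R^2\times\{0\}$. Let $u\in E$ and $t<h_{G_j}(u)$. The half-space $\{f_u\leq t\}$ misses one of the vertical lines in $G_j\times\R$. Thus every cycle in $\Sigma(u,t)$ has winding number zero around $G_j\times\R$. As in the proof of Theorem \ref{thm:main}, we conclude that $k_{\Sigma,\lambda}\geq\sum_jh_{G_j}$ on $E$.

For $\varepsilon\in(0,1)$, let $\phi_\varepsilon(u)=(u_3^2+\varepsilon^2(u_1^2+u_2^2))^{1/2}$. Then $0\leq\phi_\varepsilon\leq1$ on $\Sp$. Since $\phi_\varepsilon$ is the support function of an ellipsoid, $L\phi_\varepsilon\geq0$. As $\varepsilon\searrow0$, the functions $\phi_\varepsilon$ converge uniformly to $|u_3|$. Hence $L\phi_\varepsilon$ converges weakly in the sense of measures to $L|u_3|$, which is twice the arc length measure on $E$. By Proposition \ref{prop:mass} and Cauchy's formula for the perimeter,
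$$4\pi\,m(\Sigma)\geq2\int_Ek_{\Sigma,\lambda}\geq2\sum_{j=1}^\ell\int_Eh_{G_j}=2\sum_{j=1}^\ell P_j.$$
The second inequality of the theorem follows from the isoperimetric inequality in the plane.
\end{proof}

\section{Surfaces with catenoidal necks}

In this section, we show that the estimates above cannot be improved.

\begin{prop}\label{prop:sharp}
Let $r_1,\dots,r_\ell>0$ and $\varepsilon>0$. There are a mean convex surface $\Sigma$ and solid tori $T_1,\dots,T_\ell$ as in Theorem \ref{thm:main} such that $\rho(T_j)=r_j$ for all $j$ and
$$m(\Sigma)\leq r_1+\dots+r_\ell+\varepsilon.$$
Moreover, $\Sigma$ satisfies the assumptions of Theorem \ref{thm:straight} with disks $G_j$ of any radii smaller than $r_j$.
\end{prop}

\begin{proof}
Fix a nonincreasing $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Given $\Lambda_j>r_j$, let
$$q_j(s)=r_j\,\chi(s/\Lambda_j)\qquad\text{and}\qquad\zeta_j(s)=\int_{r_j}^s\frac{q_j(\tau)}{\sqrt{\tau^2-q_j(\tau)^2}}\,d\tau.$$
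The domain $P^j=\{(y,x_3)\in\R^2\times\R:|y|\geq r_j\text{ and }|x_3|\leq\zeta_j(|y|)\}$ has smooth boundary. This boundary is a catenoid where $|y|\leq\Lambda_j$ and a pair of horizontal planes where $|y|\geq2\Lambda_j$. Its mean curvature is $H=-q_j'(|y|)/|y|\geq0$, and
\begin{equation}\label{eq:crater}
\int_{\partial P^j}H=4\pi\int_{\Lambda_j}^{2\Lambda_j}\frac{-q_j'(s)}{\sqrt{1-q_j(s)^2/s^2}}\,ds\leq\frac{4\pi\,r_j}{\sqrt{1-r_j^2/\Lambda_j^2}}.
\end{equation}
The height $\zeta_j(2\Lambda_j)$ is continuous in $\Lambda_j$ and tends to infinity with it. For every large $z$, we may thus choose $\Lambda_j$ such that $\zeta_j(2\Lambda_j)=z$, with $\Lambda_j\to\infty$ as $z\to\infty$.

Translate the domains $P^j$ horizontally so that the nonflat parts of their boundaries lie over disjoint closed disks. Let $C\subset\{|x_3|\leq z\}$ be a smooth convex body that has a face in each of the planes $\{x_3=\pm z\}$ whose interior covers these disks. Let $T_j=C\cap P^j$ and $\Sigma=\partial(T_1\cap\dots\cap T_\ell)$. The waists of the catenoids show that $H_1(\Sigma)\to\bigoplus_jH_1(T_j)$ is onto. Every noncontractible loop of $T_j$ winds around a solid cylinder of radius $r_j$, and the waist is such a loop. Hence $\rho(T_j)=r_j$. Finally, the convex hull of $\Sigma$ is $C$, so that
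$$4\pi\,m(\Sigma)=\int_\Sigma H-\int_{\partial C}H=\sum_{j=1}^\ell\int_{\partial P^j}H.$$
The assertion follows from \eqref{eq:crater} if $z$ is large.
\end{proof}

\begin{rema}
Catenoids are not the only way to approach equality in Corollary \ref{cor:torus}. The boundary of the tube of small radius $\varepsilon$ around an ellipse of length $P$ has total mean curvature $2\pi P$ and mean width $P/4+2\varepsilon$. Its mass is $P/4-2\varepsilon$. For a very eccentric ellipse, this is close to the length of the major semi-axis, and so is the neck radius.
\end{rema}

\appendix

\section{Tame sets}\label{app:tame}

Let $N\subset\R^3$ be a closed connected embedded surface, and let $X$ be either $N$ or the compact domain bounded by $N$. We call $X$ \emph{tame} if $N$ is real analytic and semialgebraic. In this case, $X$ is semialgebraic as well.

We use the following facts from \cite[Chapters 2 and 9]{BCR}.
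\begin{itemize}
\item[$\circ$] Sets and maps defined from semialgebraic ones by first-order formulas are semialgebraic.
\item[$\circ$] A semialgebraic set has finitely many components, and their number is bounded in every semialgebraic family.
\item[$\circ$] Finitely many compact semialgebraic sets admit a common triangulation. In particular, the Mayer--Vietoris sequence applies to them.
\item[$\circ$] A semialgebraic map defined on a set of dimension at most one has only finitely many infinite fibers.
\end{itemize}
We also use the gradient inequality of S.~{\L}ojasiewicz \cite{Loj}. If $f$ is a real analytic function on the real analytic surface $N$ and $c$ is its only critical value in a compact interval $I$, then there are $a>0$ and $\vartheta\in(0,1)$ such that
\begin{equation}\label{eq:loj}
|\nabla^Nf|\geq a\,|f-c|^\vartheta\qquad\text{on }f^{-1}(I).
\end{equation}

\begin{lem}\label{lem:approx}
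For every smooth $X$ as above, there are diffeomorphisms $\Phi$ of $\R^3$, arbitrarily $C^2$-close to the identity, such that $\Phi(X)$ is tame.
\end{lem}

\begin{proof}
On a closed tubular neighborhood of $N$, approximate the signed distance function in $C^3$ by a polynomial. In this neighborhood, the zero set of the polynomial is a real analytic normal graph over $N$ with small $C^2$-norm. It is a component of an algebraic set and hence semialgebraic.
\end{proof}

\begin{lem}\label{lem:Z}
Let $X$ be tame.
\begin{itemize}
\item[(i)] The set $Z$ of all $u\in\R^3$ such that $f_u|_N$ is not a Morse function with distinct critical values is a closed semialgebraic cone of measure zero.
\item[(ii)] The set $Z_0$ of all $u\in\R^3$ such that $f_u|_N$ has infinitely many critical points is contained in finitely many lines.
\item[(iii)] For almost every $a\in\R^3$, the function $x\mapsto|x-a|$ is a Morse function on $N$ with distinct critical values.
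\end{itemize}
\end{lem}

\begin{proof}
Clearly, $Z$ is a closed semialgebraic cone. By Sard's theorem, $f_u|_N$ is a Morse function for almost every $u$. Near such $u$, two critical values agree only on a null set, since $D(c_i-c_j)=x_i-x_j\neq0$. This proves (i). The proof of (iii) is the same, applied to $|x-a|^2$; see \cite[\S6]{Milnor}.

The analytic function $K$ does not vanish identically on the closed connected surface $N$. Hence $\{K=0\}$ has dimension at most one. An infinite fiber of the Gauss map contains a curve, and this curve lies in $\{K=0\}$. There are only finitely many such fibers, which proves (ii).
\end{proof}

\section{Morse theory}

We record the standard description of sublevel sets; see \cite[\S3]{Milnor} and, for manifolds with boundary, \cite{Laudenbach}.

\begin{lem}\label{lem:morse}
Let $X$ be a closed surface $N\subset\R^3$ or a compact domain with boundary $N$. Let $f:\R^3\to\R$ be continuous, and smooth with $Df\neq0$ near $f^{-1}([t_1,t_2])$. Write $X_t=X\cap\{f\leq t\}$.

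If $f|_N$ has no critical value in $[t_1,t_2]$, then $X_{t_1}$ is a deformation retract of $X_{t_2}$.

Suppose that $f|_N$ has exactly one critical point $x$ in $f^{-1}([t_1,t_2])$, that $x$ is nondegenerate, and that $t_1<f(x)<t_2$. If $X=N$, or if $Df(x)$ points into $X$, then $X_{t_2}$ deformation retracts onto the union of $X_{t_1}$ and the descending cell of $f|_N$ at $x$. The dimension of this cell is the index of $x$. Otherwise, $X_{t_1}$ is a deformation retract of $X_{t_2}$.
\end{lem}

\section{Green's function of $L$}

The kernel used below is classical in the study of Christoffel's problem; see \cite{Berg}.

\begin{lem}\label{lem:green}
Let $k\in C^0(\Sp)$ satisfy $Lk\geq0$ in the sense of distributions. There is $a\in\R^3$ such that
$$k(u)-\langle a,u\rangle\leq\frac1{2\pi}\int_{\Sp}k\qquad\text{for all }u\in\Sp.$$
\end{lem}

\begin{proof}
The distribution $\mu=Lk$ is a nonnegative measure with $\mu(\Sp)=2\int_{\Sp}k$. The kernel of $L$ consists of the linear functions. In particular, $\int v\,d\mu(v)=0$. Let
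$$G(t)=\frac{1+t\log(1-t)}{4\pi},\qquad t\in[-1,1).$$
A direct computation gives $((1-t^2)\,G')'+2\,G=-3t/(4\pi)$. Near $u=v$, the function $G(\langle u,v\rangle)$ differs from $\frac1{2\pi}\log|u-v|$ by a function of class $C^1$. Hence
$$L\,G(\langle\,\cdot\,,v\rangle)=\delta_v-\frac{3}{4\pi}\,\langle\,\cdot\,,v\rangle.$$
The integrable function $p(u)=\int G(\langle u,v\rangle)\,d\mu(v)$ therefore satisfies $Lp=\mu$. It follows that $k-p$ agrees almost everywhere with a linear function $\langle a,\,\cdot\,\rangle$. Since $t\log(1-t)\leq0$, we have $p\leq\mu(\Sp)/(4\pi)$. This proves the asserted inequality almost everywhere, and hence everywhere by continuity.
\end{proof}

\end{document}
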